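\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand\Nat{\mathbf{N}}
\newcommand\RCA{\mathsf{RCA}}
\newcommand\ACA{\mathsf{ACA}}
\newcommand\HT{\mathsf{HT}}
\newcommand\IHT{\mathsf{IHT}}
\newcommand\BMT{\mathsf{BMT}}
\newcommand\reg{\lambda\mathsf{regHT}}
\newcommand\canHT{\mathsf{canHT}}
\newcommand\regFU{\mathsf{regFU}}
\newcommand\FIN{\mathrm{FIN}}
\newcommand\FU{\mathrm{FU}}
\newcommand\ap{\mathsf{ap}}
\newcommand\supp{\operatorname{supp}}
\newcommand\num{\operatorname{num}}

\title{The Regressive Hindman's Theorem for two terms\\ is as strong as Taylor's Canonical Theorem}
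\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlucci and Mainardi obtained a Regressive Hindman's Theorem as a special case of Taylor's Canonical Theorem, and asked about upper bounds and about the role of apartness. We prove that the special case is equivalent to the whole theorem over $\RCA_0$. Both are equivalent to the Iterated Hindman's Theorem, and so are provable in $\ACA_0^+$.

We then classify the restrictions that allow at least two lengths of sums. With apartness, any two lengths give the full strength of Taylor's Theorem. Without apartness, the restriction to at most three terms is provable in $\RCA_0$, while the restriction to at most four terms has full strength. For the Canonical Ramsey's Theorem in exponent $n$ we prove that computable instances have $\Pi^0_{n+1}$ solutions. This improves Mileti's bound $\Pi^0_{2n-2}$ for all $n\geq 4$.
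\end{abstract}

\section{Introduction and motivation}

By Hindman's Theorem \cite{Hin74}, denoted $\HT$, every finite colouring of $\Nat$ is constant on the finite sums of distinct elements of some infinite set. Blass, Hirst and Simpson \cite{BHS} placed $\HT$ between $\ACA_0$ and $\ACA_0^+$. More recently, Liao \cite{Liao} found a computable instance without $\Pi^0_3$ solutions, and Liu and Patey \cite{LP} proved that arithmetical instances have solutions avoiding any given non-arithmetical cone.

A related question, going back to Hindman, Leader and Strauss \cite{HLS}, is whether the theorem becomes easier when the number of terms in the sums is bounded. Sums of at most two terms already give $\ACA_0$ \cite{CKLZ}. Bompard, Liu and Patey \cite{BLP} showed that the two-term statement for a whole sequence of colourings at once implies $\HT$.

Taylor \cite{Tay} extended Hindman's Theorem to colourings with infinitely many colours, as Erd\H{o}s and Rado \cite{ER} had done for Ramsey's Theorem. Following Kanamori and McAloon \cite{KM}, Carlucci and Mainardi \cite{CM} singled out a regressive special case $\reg$ of Taylor's Theorem $\canHT$. They proved that $\canHT\to\reg\to\HT$ over $\RCA_0$. They also proved that the restriction of $\reg$ to sums of exactly $n\geq2$ terms, with an apartness condition on the solution, is equivalent to $\ACA_0$. They asked for upper bounds on $\canHT$, on $\reg$ and on the restrictions $\reg^{\leq n}$ to at most $n$ terms, and they asked what happens without apartness \cite[Questions 1 and 3]{CM}.

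Our main result is that, over $\RCA_0$,
\[
\canHT\ \leftrightarrow\ \reg\ \leftrightarrow\ \reg^{\leq 2}[\ap]\ \leftrightarrow\ \reg^{\leq 4}\ \leftrightarrow\ \IHT .
\]
Here $[\ap]$ indicates apartness and $\IHT$ is the Iterated Hindman's Theorem of \cite{BHS}. In particular all these principles are provable in $\ACA_0^+$. With apartness, any two lengths can replace the lengths $1$ and $2$, and the number of colours can be made to grow as slowly as we like. Without apartness the number $4$ is exact, since $\reg^{\leq3}$ is provable in $\RCA_0$. We also show that the Milliken--Taylor Theorem for pairs, with two colours and unions of at most two terms, belongs to the same equivalence class.

We do not determine the position of this class between $\ACA_0$ and $\ACA_0^+$, and we do not settle the question on bounded sums for finite colourings of $\Nat$.

The closest earlier work is the following. Treating all translates of a colouring at once, so that two terms control longer sums, is the idea behind the result of \cite{BLP} quoted above. Theorem~\ref{thm:two} is a regressive form of it. The passage from $\IHT$ to higher dimensions is essentially due to Hirst \cite{Hirst}, and our case analysis for canonical colourings follows Taylor's. The equivalence of canonical and iterated partition properties has a counterpart in Blass's theory of stable ordered-union ultrafilters \cite{Blass}.

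We refer to \cite{Sim} for the subsystems of second-order arithmetic. A problem $\mathsf{Q}$ is \emph{strongly Weihrauch reducible} to a problem $\mathsf{P}$ if one Turing functional turns each instance $X$ of $\mathsf{Q}$ into an instance of $\mathsf{P}$, and a second one, without access to $X$, turns each solution of the latter into a solution of $X$.

\section{The complexity of the Canonical Ramsey's Theorem}

We begin with the Ramsey case, which is independent of the rest of the paper.

\begin{definition}[Canonical set]
An infinite $H\subseteq\Nat$ is \emph{canonical} for $f:[\Nat]^n\to\Nat$ if there is $S\subseteq\{1,\dots,n\}$ such that, for all subsets $I=\{i_1<\dots<i_n\}$ and $J=\{j_1<\dots<j_n\}$ of $H$, we have $f(I)=f(J)$ exactly when $i_r=j_r$ for every $r\in S$.
\end{definition}

Let $n\geq2$. Mileti \cite{Mil} proved that every computable $f$ has a $\Pi^0_{2n-2}$ canonical set. In the other direction, some computable $2$-colouring of $[\Nat]^n$ has no infinite $\Sigma^0_n$ homogeneous set \cite{Joc}, and so has no $\Sigma^0_n$ canonical set. We bring the upper bound to within one level of $\Pi^0_n$. The tool is end-homogeneity, which also underlies Shelah's bounds for the finite theorem \cite{She}. The next lemma is Jockusch's effective form of the Erd\H{o}s--Rado tree argument, stated for finite sets of all sizes.

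\begin{lemma}\label{lem:end}
Let $A$ be infinite. Let $\varphi(F,y)$ be an $A$-computable function, defined for finite, possibly empty, $F\subseteq A$ and for $y\in A$ above $F$, and bounded by a computable function of $|F|$. There is an infinite $B\subseteq A$ with $B'\leq_T A''$ such that $\varphi(F,y)=\varphi(F,y')$ whenever $F\subseteq B$ is finite and $y,y'\in B$ are above $F$.
\end{lemma}

\begin{proof}
The \emph{type} of $y$ over a finite set $E$ below $y$ is the function $F\mapsto\varphi(F,y)$ on the subsets of $E$. Let $T$ consist of the finite sequences $b_0<\dots<b_{k-1}$ from $A$ such that, writing $E_j=\{b_i:i<j\}$, the following hold for all $j<k$:
\begin{enumerate}[(a)]
\item $b_j$ is the least element of $A$ above $E_j$ that has its type over $E_j$;
\item for all $i<j$, the elements $b_i$ and $b_j$ have the same type over $E_i$.
\end{enumerate}
The tree $T$ is $A$-computable. A node has at most one immediate successor for each of finitely many types. The oracle $A'$ lists these successors by asking which types are realized.

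The tree has an infinite path. Indeed, at step $j$ choose a type over $E_j$ that is realized infinitely often and extends the types chosen before, and let $b_j$ be its least realization. By the Low Basis Theorem \cite{JS} relative to $A'$, there is a path whose range $B$ satisfies $B'\leq_T A''$. Condition (b) gives the required property.
\end{proof}

\begin{theorem}\label{thm:ramsey}
Let $n\geq2$. Every computable $f:[\Nat]^n\to\Nat$ has a $\Pi^0_{n+1}$ canonical set.
\end{theorem}

\begin{proof}
The \emph{pattern} of a finite set $E$ is the equivalence relation $f(I)=f(J)$ on $[E]^n$, transported to $\{1,\dots,|E|\}$ by the increasing bijection. Call $A$ \emph{$j$-tame} if two finite subsets of $A$ of equal size have the same pattern whenever they coincide after the $j$ largest elements of each are deleted. From a set of size at most $j$ we delete everything. The set $\Nat$ is $0$-tame.

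Suppose $A$ is infinite and $j$-tame. Let $\varphi(F,y)$ be the pattern of the set formed by $F$, $y$ and the next $j$ elements of $A$ after $y$. By tameness, any other $j$ elements of $A$ above $y$ give the same pattern. Hence the set $B$ given by Lemma~\ref{lem:end} is $(j+1)$-tame. After $n-1$ steps we have an infinite $(n-1)$-tame set $A$ with $A'\leq_T\emptyset^{(n)}$.

The pattern of an $(n+1)$-element subset of $A$ depends only on its two least elements. This defines an $A$-computable finite colouring of $[A]^2$. By Jockusch's theorem for pairs \cite{Joc}, it has an infinite homogeneous set $H\subseteq A$ that is $\Pi^0_2$ in $A$. Thus $H$ is $\Pi^0_1$ in $A'$, and hence $\Pi^0_{n+1}$.

Call $r\in\{1,\dots,n\}$ \emph{free} if some two members of $[H]^n$ that differ exactly in their $r$-th element have the same value under $f$. All $(n+1)$-element subsets of $H$ have the same pattern, so in that case every such pair has the same value. We claim that, for $I,J\in[H]^n$, we have $f(I)=f(J)$ if and only if every coordinate in which $I$ and $J$ differ is free. This shows that $H$ is canonical.

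We argue by induction on the number of differing coordinates. Let $r$ be the largest one, and assume by symmetry that $i_r>j_r$. Let $J'$ be $J$ with $j_r$ replaced by $i_r$. If $r$ is free, then $f(J')=f(J)$ and the induction hypothesis for $I,J'$ applies. So it remains to show that $f(I)=f(J)$ implies that $r$ is free.

For $r=1$ this holds by definition. Let $r\geq2$. The $n-r+1\leq n-1$ largest elements of $I\cup J$ are $i_r,\dots,i_n$. Choose $u<u'<t_{r+1}<\dots<t_n$ in $H$ above $I\cup J$. By tameness,
\begin{align*}
f(i_1,\dots,i_{r-1},u,t_{r+1},\dots,t_n)&=f(j_1,\dots,j_r,t_{r+1},\dots,t_n)\\
&=f(i_1,\dots,i_{r-1},u',t_{r+1},\dots,t_n).
\end{align*}
Hence $r$ is free.
\end{proof}

\section{Equivalence of the Canonical and Regressive Hindman's Theorems}

We write $\FIN$ for the set of non-empty finite subsets of $\Nat$. For $H=\{h_0<h_1<\cdots\}$ and $I\in\FIN$ we put $h_I=\sum_{i\in I}h_i$. For $n>0$, let $\supp(n)$ be the set of positions of the digits $1$ in the binary expansion of $n$. Its least and largest elements are $\lambda(n)$ and $\mu(n)$, and we set $\lambda(0)=0$. The inverse of $\supp$ is $\num(z)=\sum_{t\in z}2^t$.

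A set of positive integers is \emph{apart} if $\mu(h)<\lambda(h')$ for all $h<h'$ in it. Removing $0$ from a solution to any of the principles below leaves a solution, so we assume that solutions consist of positive integers.

\begin{definition}[Taylor's Theorem]
$\canHT$ states that for every $c:\Nat\to\Nat$ there is an infinite $H$ such that the relation $c(h_I)=c(h_J)$ on $\FIN$ is one of the following:
\begin{enumerate}[(1)]
\item the relation that always holds;
\item $I=J$;
\item $\min I=\min J$;
\item $\max I=\max J$;
\item $\min I=\min J$ and $\max I=\max J$.
\end{enumerate}
\end{definition}

\begin{definition}[Regressive Hindman's Theorem \cite{CM}]
A function $c:\Nat\to\Nat$ is \emph{$\lambda$-regressive} if $c(n)<\max(\lambda(n),1)$ for all $n$. The principle $\reg$ states that for every such $c$ there is an infinite $H$ with $c(h_I)=c(h_J)$ whenever $\min I=\min J$. The suffix $[\ap]$ on a principle requires the solution to be apart.
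\end{definition}

\begin{definition}[Iterated Hindman's Theorem]
$\IHT$ states that for every sequence of colourings $c_i:\Nat\to2$ there is an infinite $H$ such that, for each $i$, the value $c_i(h_I)$ is the same for all $I\in\FIN$ with $\min I\geq i$.
\end{definition}

We use the following known results.

\begin{theorem}\label{thm:known}
\hfill
\begin{enumerate}[(a)]
\item $\ACA_0^+$ proves $\IHT$ \cite[Theorem 4.13]{BHS}, and $\IHT$ implies $\ACA_0$ over $\RCA_0$ \cite{BHS}.
\item Over $\RCA_0$, $\reg$ implies $\reg[\ap]$, which implies $\ACA_0$ \cite{CM}.
\item Over $\RCA_0$, Hindman's Theorem for two colours and sums of at most two terms, with apartness, implies $\ACA_0$ \cite{CKLZ}.
\end{enumerate}
\end{theorem}

The arguments are simpler with unions in place of sums. For $x,y\in\FIN$ write $x<y$ if $\max x<\min y$. A \emph{block sequence} is an infinite sequence $X=(x_0<x_1<\cdots)$ in $\FIN$. We put $x_J=\bigcup_{j\in J}x_j$ and $\FU(X)=\{x_J:J\in\FIN\}$. A \emph{condensation} of $X$ is a block sequence of members of $\FU(X)$.

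\begin{definition}[Regressive finite unions]
A colouring $C:\FIN\to\Nat$ is \emph{min-bounded} if there is $F:\Nat\to\Nat$ with $C(z)<F(\min z)$ for all $z$. The principle $\regFU$ states that for every such $C$ there is a block sequence $X$ with $C(x_J)=C(x_{\min J})$ for all $J\in\FIN$.
\end{definition}

The first of the next two lemmas is standard. The second shows that the rate of growth of the number of colours is irrelevant.

\begin{lemma}[$\RCA_0$]\label{lem:apart}
For every infinite set $H$ of positive integers there is a block sequence $(J_k)$ such that $\mu(h_{J_k})<\lambda(h_{J_{k+1}})$ for all $k$.
\end{lemma}

\begin{proof}
Given $m$ and $t$, two of the $2^t+1$ sums $\sum_{m\leq i<m+r}h_i$, for $0\leq r\leq2^t$, are congruent modulo $2^t$. Their difference is a sum $h_J$ with $\min J\geq m$ and $\lambda(h_J)\geq t$. So the sets $J_k$ can be found one after another by search.
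\end{proof}

For $g:\Nat\to\Nat$, call $c$ \emph{$g$-bounded} if $c(n)\leq g(\lambda(n))$ for all $n$.

\begin{lemma}[$\RCA_0$]\label{lem:transfer}
Let $g$ be non-decreasing and unbounded, and let $T:\FIN\to\Nat$ satisfy $T(z)<B(\min z)$ for all $z$. There is a $g$-bounded $\lambda$-regressive $c$ with the following property. For every infinite apart set there are a subset $\{h_0<h_1<\cdots\}$ and a block sequence $(y_j)$ such that $c(h_J)=T(y_J)$ for all $J\in\FIN$.
\end{lemma}

\begin{proof}
Choose a strictly increasing $p:\Nat\to\Nat$ with $p(u)\geq B(u)$ and $g(p(u))\geq B(u)$. In particular $p(0)\geq1$. For $n$ with $\lambda(n)\geq p(0)$ let
\[
\pi(n)=\{u:\supp(n)\cap[p(u),p(u+1))\neq\emptyset\},\qquad c(n)=T(\pi(n)).
\]
For other $n$ let $c(n)=0$. If $u=\min\pi(n)$, then $c(n)<B(u)$ and $p(u)\leq\lambda(n)$. So $c$ is $\lambda$-regressive and $g$-bounded.

On an infinite apart set $\lambda$ is unbounded. We can therefore select from it $h_0<h_1<\cdots$ with $\lambda(h_0)\geq p(0)$ and $\pi(h_j)<\pi(h_{j+1})$. Put $y_j=\pi(h_j)$. No carries occur when apart numbers are added, so $\pi(h_J)=y_J$.
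\end{proof}

We next lift $\IHT$ to higher dimensions, as in \cite{Hirst}. By a \emph{$k$-tuple} we mean a sequence $z_1<\dots<z_k$ in $\FIN$. It is \emph{from $X$} if its entries lie in $\FU(X)$.

\begin{lemma}\label{lem:imt}
For each fixed $k\geq1$, $\RCA_0+\IHT$ proves the following. Let $(d_i)$ be a sequence of $2$-colourings of the $k$-tuples, and let $X$ be a block sequence. There is a condensation $Y$ of $X$ such that each $d_i$ is constant on the $k$-tuples from some tail of $Y$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:known}(a) we may use $\ACA_0$. For $k=1$, apply $\IHT$ to the colourings $n\mapsto d_i(x_{\supp(n)})$ of the positive integers, and apply Lemma~\ref{lem:apart} to the solution $H$. The blocks $y_l=x_{\supp(h_{J_l})}$ are as required.

Assume the statement for $k$, and let the $d_i$ colour $(k+1)$-tuples. For each $i$ and each $k$-tuple $\bar z$ consider the colouring $y\mapsto d_i(\bar z,y)$, with value $0$ when $y$ is not above $\bar z$. Apply the case $k=1$ to all these colourings, obtaining a condensation $V$ of $X$. Let $e_i(\bar z)$ be the eventual value of $d_i(\bar z,\cdot)$ on $V$.

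Choose a subsequence $W=(w_j)$ of $V$ so that $w_{j+1}$ lies in a tail of $V$ on which this value is taken, for all $i\leq j$ and all $\bar z$ with entries contained in $[0,\max w_j]$. Then $d_i(\bar z,y)=e_i(\bar z)$ for all $(k+1)$-tuples from $(w_j)_{j\geq i}$. Now apply the statement for $k$ to $(e_i)$ and $W$.
\end{proof}

\begin{proposition}\label{prop:taylor}
$\IHT$ implies $\canHT$ over $\RCA_0$.
\end{proposition}

\begin{proof}
We work in $\ACA_0+\IHT$. Given $c$, put $f=c\circ\num$. We consider the following properties of a triple $x<y<w$:
\begin{align*}
E_0&:\ f(x)=f(y), & E_1&:\ f(x\cup y)=f(x),\\
E_2&:\ f(x\cup y)=f(y), & E_3&:\ f(x\cup y\cup w)=f(x\cup w).
\end{align*}
For finite, possibly empty, sets $s$ and $t$ we also consider
\[
P_{s,t}(x):\ f(s\cup x)=f(t)\quad(\text{for }t\neq\emptyset),\qquad
Q_{s,t}(x,y):\ f(s\cup x\cup y)=f(t\cup y).
\]
Apply Lemma~\ref{lem:imt} with $k=3$ to this countable family. Then pass to a subsequence $X$ as follows. Take $x_0$ in a tail on which $E_0,\dots,E_3$ and $Q_{\emptyset,\emptyset}$ are constant. Take $x_{j+1}$ in a tail on which $P_{s,t}$ and $Q_{s,t}$ are constant for all $s,t\subseteq[0,\max x_j]$.

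Let $H=\{\num(x_j):j\in\Nat\}$. From now on we write $f(I)$ for $f(x_I)=c(h_I)$ and read the above properties for this new $f$. Then:
\begin{enumerate}[(i)]
\item each $E_r$ holds either for all triples or for none;
\item the truth values of $P_{s,t}(x)$ and $Q_{s,t}(x,y)$ are the same for all $x<y$ above $s\cup t$.
\end{enumerate}

\begin{claim}\label{cl:one}
If $f(I)=f(J)$ and $\max I\neq\max J$, then $E_1$ holds.
\end{claim}

Say $m=\max I>\max J$, and let $s=I\setminus\{m\}$. Then $P_{s,J}(\{m\})$ holds, and by (ii) so does $P_{s,J}(\{m,m+1\})$. Hence $f(I\cup\{m+1\})=f(I)$, which is an instance of $E_1$.

\begin{claim}\label{cl:two}
If $f(I)=f(J)$, $I\neq J$ and $\max I=\max J$, then $E_3$ holds.
\end{claim}

Let $m$ be the largest element of the symmetric difference, say $m\in I$. Let $s$ and $t$ be the parts of $I$ and $J$ below $m$. Let $y$ be their common part above $m$, which is non-empty. Then $Q_{s,t}(\{m\},y)$ holds, and (ii) gives
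\[
f(s\cup\{m,m+2\})=f(t\cup\{m+2\})=f(s\cup\{m,m+1,m+2\}).
\]
This is an instance of $E_3$.

\medskip
We now distinguish cases.

\emph{Case 1: $E_0$ holds.} Comparing any two sets with a set above both shows that $f$ is constant.

\emph{Case 2: $E_0$ fails and $E_1$ holds.} Then $f(I)=f(\{\min I\})$, and distinct singletons have distinct values. We get relation (3).

\emph{Case 3: $E_0$ fails and $E_2$ holds.} In the same way we get relation (4).

\emph{Case 4: $E_1$ and $E_3$ fail.} By the two claims $f$ is injective, which is relation (2).

\emph{Case 5: $E_1$ and $E_2$ fail and $E_3$ holds.} Then $f(I)=f(\{\min I,\max I\})$. Suppose $f(I)=f(J)$. By Claim~\ref{cl:one}, $I$ and $J$ have the same maximum $m$. Assume for a contradiction that $i=\min I<j=\min J$, so that $f(\{i,m\})=f(\{j,m\})$. If $j=m$, this is an instance of $E_2$. If $j<m$, it says that $Q_{\emptyset,\{i\}}(\{j\},\{m\})$ holds. Then (ii) gives
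\[
f(\{j,j+1,j+2\})=f(\{i,j+2\})=f(\{j+1,j+2\}),
\]
which is again an instance of $E_2$. So $\min I=\min J$, and we get relation (5).
\end{proof}

\begin{theorem}\label{thm:full}
The principles $\canHT$, $\reg$, $\reg[\ap]$, $\regFU$ and $\IHT$ are equivalent over $\RCA_0$. All of them are provable in $\ACA_0^+$.
\end{theorem}

\begin{proof}
Applying $\regFU$ to $c\circ\num$ gives $\reg[\ap]$, and hence $\reg$. Conversely, $\reg$ gives $\reg[\ap]$ by Theorem~\ref{thm:known}(b), and this gives $\regFU$ by Lemma~\ref{lem:transfer}. In view of Proposition~\ref{prop:taylor}, it remains to prove $\canHT\to\regFU\to\IHT$.

Let $C$ be min-bounded. Apply $\canHT$ to $C\circ\supp$, extended arbitrarily to $0$, and apply Lemma~\ref{lem:apart} to the solution. Put $x_k=\supp(h_{J_k})$. Since $(J_k)$ is a block sequence, the relation $C(x_I)=C(x_J)$ is still one of (1)--(5). The values $C(x_0\cup x_k)$, for $k\geq1$, are bounded, so two of them coincide. This excludes (2), (4) and (5). Thus $(x_k)$ is a solution to $\regFU$.

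Now assume $\regFU$. By Theorem~\ref{thm:known}(b) we have $\ACA_0$. Given $(c_i)$, let $C(z)$ code the sequence $(c_i(\num(z)))_{i\leq\min z}$, and let $X$ be a solution for $C$. By sequential compactness of Cantor space, we may pass to a subsequence such that, for each $i$, the value $c_i(\num(x_j))$ is the same for all $j\geq i$. Since $\min x_j\geq j$, the set $\{\num(x_j):j\in\Nat\}$ is a solution to $\IHT$.

The last assertion follows from Theorem~\ref{thm:known}(a).
\end{proof}

The Auslander--Ellis Theorem of topological dynamics is equivalent to $\IHT$ over $\RCA_0$ (see \cite{BHS,Kre}). It is therefore also equivalent to $\reg$.

\section{Restrictions on the number of terms}

In this section $L$ is either a fixed non-empty finite set of positive integers or the set of all positive integers.

\begin{definition}[Restricted Regressive Hindman's Theorems]
An infinite $H$ is an \emph{$L$-solution} for $c$ if $c(h_I)=c(h_J)$ whenever $\min I=\min J$ and $|I|,|J|\in L$. The principle $\reg^L$ states that every $\lambda$-regressive $c$ has an $L$-solution.
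\end{definition}

The principles $\reg^{=n}$ and $\reg^{\leq n}$ of \cite{CM} correspond to $L=\{n\}$ and $L=\{1,\dots,n\}$. An infinite subset of an $L$-solution is again an $L$-solution.

\subsection{Two lengths give the full theorem}

With apartness, a single length $n\geq2$ gives exactly $\ACA_0$ \cite{CM}. We show that any second length gives all of Taylor's Theorem.

\begin{theorem}\label{thm:two}
Let $1\leq a<b$. The following is provable in $\RCA_0$. Let $g$ be non-decreasing and unbounded, and suppose that every $g$-bounded $\lambda$-regressive colouring has an apart $\{a,b\}$-solution. Then $\regFU$ holds.
\end{theorem}

\begin{proof}
Let $C(z)<F(\min z)$ for all $z$, where we may assume that $F$ is non-decreasing. We record the colours of all extensions of $z$ to the left. For $z\in\FIN$ and $u=\min z$, put
\[
T(z)=\sum_{w\subseteq[0,u)}C(w\cup z)\,F(u)^{\num(w)},
\]
where $\num(\emptyset)=0$. Each coefficient is less than $F(u)$. Hence $T(z)<F(u)^{2^u}$, and $u$ and $T(z)$ together determine every value $C(w\cup z)$ with $w\subseteq[0,u)$.

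By Lemma~\ref{lem:transfer} and the hypothesis, there is a block sequence $(y_j)$ such that
\begin{equation}\label{eq:T}
T(y_I)=T(y_J)\quad\text{whenever }\min I=\min J\text{ and }|I|,|J|\in\{a,b\}.
\end{equation}
Let $d=b-a$. For $|J|\geq b$, let $J^-$ be $J$ without its $d$ largest elements. We claim that
\begin{equation}\label{eq:drop}
C(y_J)=C(y_{J^-})\quad\text{whenever }|J|\geq b.
\end{equation}
Let $K$ consist of the $b$ largest elements of $J$, and let $w=y_{J\setminus K}$, which may be empty. By \eqref{eq:T} we have $T(y_K)=T(y_{K^-})$. The sets $y_K$ and $y_{K^-}$ have the same minimum, and $w$ lies below it. So $C(w\cup y_K)=C(w\cup y_{K^-})$, which is \eqref{eq:drop}.

Let $m=ad$, and group the blocks as $x_j=y_{mj}\cup\dots\cup y_{mj+m-1}$. A union $x_J$ consists of $m|J|$ of the blocks $y_i$. Delete the last $d$ of them repeatedly, until $m$ remain. Before each deletion there are at least $m+d\geq b$ blocks, so \eqref{eq:drop} applies each time. What remains is $x_{\min J}$. Thus $C(x_J)=C(x_{\min J})$.
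\end{proof}

\subsection{The apartness condition}

Carlucci and Mainardi conjectured that the lower bounds of \cite{CDHJSW} for Hindman's Theorem for sums of exactly two terms carry over to $\reg^{=2}$ without apartness. The next proposition shows that they do not.

\begin{proposition}\label{prop:trivial}
If $L$ contains no multiple of $4$, then $\RCA_0$ proves $\reg^L$.
\end{proposition}

\begin{proof}
Let $H=\{4k+1:k\in\Nat\}$. If $|I|\in L$, then $h_I\equiv|I|\not\equiv0\pmod 4$, so $\lambda(h_I)\leq1$. Every $\lambda$-regressive colouring therefore gives $h_I$ the colour $0$.
\end{proof}

When there are at least two lengths, this is the only situation in which apartness matters.

\begin{lemma}\label{lem:chi}
Let $a\neq b$ be positive integers, at least one of them divisible by $4$. There are $K\geq2$ and a primitive recursive $\lambda$-regressive $\chi:\Nat\to K$ such that, provably in $\RCA_0$, every $\{a,b\}$-solution for $\chi$ has an infinite apart subset.
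\end{lemma}

\begin{proof}
Write $a=2^\alpha a'$ and $b=2^\beta b'$ with $a',b'$ odd. We define $\chi$ and a number $s$ so that:
\begin{enumerate}[(i)]
\item $\chi(ah)\neq\chi(bh)$ for all $h>0$;
\item if $n>0$, $\lambda(n)+s<R$ and $n'\equiv n\pmod{2^R}$, then $\chi(n')=\chi(n)$.
\end{enumerate}

\emph{Case 1: $\alpha\neq\beta$.} Let $e=|\alpha-\beta|$, $K=e+1$ and $s=0$. Put $\chi(n)=0$ if $\lambda(n)=0$, and $\chi(n)=(\lambda(n)-1)\bmod K$ otherwise. The numbers $\lambda(ah)$ and $\lambda(bh)$ are $t$ and $t+e$ in some order, with $t+e\geq2$. If $t\geq1$, the two colours differ because $0<e<K$. If $t=0$, they are $0$ and $e-1\geq1$.

\emph{Case 2: $\alpha=\beta$.} Then $\alpha\geq2$. Let $K=2$ and $s=\lambda(|a'-b'|)$. If $\lambda(n)\geq2$, let $\chi(n)$ be the binary digit of $n$ in position $\lambda(n)+s$. Otherwise let $\chi(n)=0$. For odd $v$ we have $a'v-b'v\equiv2^s\pmod{2^{s+1}}$, so $a'v$ and $b'v$ have different digits in position $s$. This gives (i).

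In both cases $\chi$ is $\lambda$-regressive and satisfies (ii).

Let $H$ be an $\{a,b\}$-solution for $\chi$, and suppose that $\lambda\leq\ell$ on $H$. Put $R=\ell+\alpha+\beta+s+1$. By the finite pigeonhole principle, some $\max(a,b)$ elements of $H$ are congruent modulo $2^R$. Let $h$ be the least of them. The sums of the first $a$ and of the first $b$ of these elements are congruent to $ah$ and $bh$ respectively. By (ii) and (i) they have different colours, although they have the same least term. This is a contradiction. So $\lambda$ is unbounded on $H$, and an infinite apart subset can be found by search.
\end{proof}

\begin{theorem}\label{thm:class}
Suppose that $L$ has at least two elements.
\begin{enumerate}[(a)]
\item $\reg^L[\ap]$ is equivalent to $\canHT$ over $\RCA_0$.
\item If $L$ contains a multiple of $4$, then $\reg^L$ is equivalent to $\canHT$ over $\RCA_0$.
\item If $L$ contains no multiple of $4$, then $\reg^L$ is provable in $\RCA_0$.
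\end{enumerate}
Moreover, the restricted principles in (a) and (b) are strongly Weihrauch equivalent to $\reg$.
\end{theorem}

\begin{proof}
Part (c) is Proposition~\ref{prop:trivial}. All the restricted principles follow from $\reg[\ap]$. So, by Theorem~\ref{thm:full}, it suffices to derive $\regFU$ in (a) and (b). For (a) this is Theorem~\ref{thm:two}.

For (b), choose $a<b$ in $L$ with one of them divisible by $4$, and take $\chi$ and $K$ from Lemma~\ref{lem:chi}. Let $g(t)=\max(0,\lfloor t/K\rfloor-1)$. Given a $g$-bounded $\lambda$-regressive $c$, put
\[
c'(n)=\chi(n)+Kc(n).
\]
If $c(n)=0$, then $c'(n)=\chi(n)$. If $c(n)>0$, then $c'(n)\leq K\lfloor\lambda(n)/K\rfloor-1<\lambda(n)$. So $c'$ is $\lambda$-regressive. An $L$-solution for $c'$ is an $\{a,b\}$-solution for both $\chi$ and $c$. By Lemma~\ref{lem:chi} it contains an apart $\{a,b\}$-solution for $c$. Hence Theorem~\ref{thm:two} applies.

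For the last assertion, start from an instance $c$ of $\reg[\ap]$ and run these constructions on $C=c\circ\num$, with $F(u)=u+1$ and a fixed computable $g$. The new instance is uniformly computable from $c$. The function $p$ of Lemma~\ref{lem:transfer} does not depend on $c$. Therefore the apart subset, the blocks $y_j$ and $x_j$, and the final solution $\{\num(x_j):j\in\Nat\}$ are computed uniformly from the given solution alone. So $\reg[\ap]$ reduces to each restricted principle in (a) and (b), and the converse reductions are given by the identity. Finally, $\reg$ is itself one of the principles in (b).
\end{proof}

\begin{corollary}
Without apartness, $\reg^{\leq n}$ is provable in $\RCA_0$ for $n\leq3$ and is equivalent to $\canHT$ for $n\geq4$. With apartness, it is equivalent to $\canHT$ for every $n\geq2$. In particular, $\reg^{\leq2}[\ap]$ implies $\HT$.
\end{corollary}

\subsection{A restriction with two colours}

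Theorem~\ref{thm:two} needs an unbounded number of colours. If we colour pairs, as in the Milliken--Taylor Theorem \cite{Mill,Tay}, then two colours suffice.

\begin{definition}[Bounded Milliken--Taylor Theorem]
$\BMT$ states that for every $2$-colouring of the pairs $x<y$ in $\FIN$ there is a block sequence $X$ such that the pairs $(x_i,\,x_j\cup x_k)$ and $(x_i\cup x_j,\,x_k)$, for $i<j<k$, all have the same colour.
\end{definition}

\begin{theorem}\label{thm:bmt}
$\BMT$ is equivalent to $\canHT$ over $\RCA_0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:full} and Lemma~\ref{lem:imt}, $\canHT$ implies $\BMT$. Conversely, assume $\BMT$. Applying it to colourings that depend only on the first coordinate gives the hypothesis of Theorem~\ref{thm:known}(c). So we have $\ACA_0$, and it suffices to prove $\regFU$.

Let $C$ be min-bounded. Fix an enumeration of $\FIN\times\Nat$. For $z\in\FIN$, let $s(z)$ be the infinite binary sequence whose entry at $(w,v)$ is $1$ exactly when $C(w\cup z)=v$. Colour a pair $(x,y)$ according to whether $s(x)$ strictly precedes $s(y)$ lexicographically, and let $X$ be a solution.

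We use sequential compactness twice. First pass to a subsequence such that, as $k\to\infty$, the sequence $s(x_k)$ converges to some $\sigma$ and each sequence $s(x_j\cup x_k)$ converges to some $\tau_j$. Then pass to a subsequence such that $\tau_j$ converges to some $\tau$. After further thinning, $s(x_j\cup x_k)$ tends to $\tau$ as $j\to\infty$, uniformly in $k>j$.

Suppose $\sigma\neq\tau$. For large $i<j<k$, the pair $(x_i,x_j\cup x_k)$ is then ordered like $(\sigma,\tau)$, while $(x_i\cup x_j,x_k)$ is ordered like $(\tau,\sigma)$. These two pairs would have different colours. So $\sigma=\tau$.

For fixed $w\in\FIN$, the value $C(w\cup z)$ is bounded as $z$ ranges over the sets above $w$. Hence there is $V(w)$ such that
\[
C(w\cup x_j)=C(w\cup x_j\cup x_k)=V(w)\quad\text{for all sufficiently large }j<k.
\]
Thin $X$ so that this holds whenever $w\in\FU(X)$ lies below $x_j$. Then deleting the largest element of $J$ does not change $C(x_J)$ as long as $|J|\geq3$. It follows that $C(x_J)=V(x_{\min J})$ for all $J$ with $|J|\geq2$. The blocks $x_{2j}\cup x_{2j+1}$ form a solution to $\regFU$.
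\end{proof}

\section{Conclusion and open questions}

Restricting Taylor's Theorem to $\lambda$-regressive colourings does not weaken it. Neither does restricting it further to apart sums of two given lengths. Together with \cite{CM}, our results give the following picture over $\RCA_0$.

\begin{center}
\begin{tabular}{l|c|c}
Lengths $L$ & with apartness & without apartness\\
\hline
one length $n\geq2$, not a multiple of $4$ & $\ACA_0$ & provable\\
one length, a multiple of $4$ & $\ACA_0$ & at most $\ACA_0$\\
two or more, no multiple of $4$ & $\IHT$ & provable\\
two or more, some multiple of $4$ & $\IHT$ & $\IHT$
\end{tabular}
\end{center}

This gives the upper bound $\ACA_0^+$ for all the principles in Question~1 of \cite{CM}, and shows that the best bound for the non-trivial ones is that of $\IHT$. It answers Question~3 of \cite{CM} except for the second row of the table. The implication from $\HT$ to $\reg$ in Question~2 of \cite{CM} turns out to be the same as the implication from $\HT$ to $\IHT$, which we have not decided here. Our arguments also leave the following questions unanswered.

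\begin{question}
Is there an $n$ such that Hindman's Theorem for finite colourings and sums of at most $n$ terms implies $\BMT$? By Theorem~\ref{thm:bmt}, such a restriction would imply the full theorem.
\end{question}

\begin{question}
What is the strength of $\reg^{=n}$ without apartness when $4$ divides $n$?
\end{question}

\begin{question}
Can $\Pi^0_{n+1}$ be replaced by $\Pi^0_n$ in Theorem~\ref{thm:ramsey} for $n\geq3$?
\end{question}

\end{document}
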